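\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gO}{\mathscr O}
\newcommand{\gR}{\hat{\mathscr R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\Omega_{\mathrm b}}
\newcommand{\Oi}{\Omega_\infty}
\newcommand{\ze}{\zeta}
\newcommand{\ga}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\hph}{\hat\varphi}
\newcommand{\hps}{\hat\psi}
\newcommand{\hch}{\hat\chi}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ao}{A^\circ}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
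\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{On the convolution of germs with an arbitrary\\ closed set of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sauzin proved that, for a closed discrete set $\Om\subset\C$, the
$\Om$-continuable germs form a convolution algebra exactly when
$\Om+\Om\subset\Om$. We remove the discreteness assumption and determine all the
closed sets for which they form an algebra. The bounded components of~$\Om$ must
satisfy an additive condition, and the unbounded ones a condition of
non-separation. We also show that, on any Riemann domain over~$\C$, stability
under convolution already implies stability under substitution into convergent
power series.
\end{abstract}

\section{Introduction}

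The Borel transform turns the product of formal series into the convolution of
holomorphic germs at the origin. To use \'Ecalle's resurgence theory
\cite{Eca81}, \cite{CNP} in a nonlinear problem, one must therefore know which
properties of analytic continuation survive convolution. The simplest such
property is $\Om$-continuability, that is, continuability along all the paths
which avoid a prescribed set~$\Om$.

For a closed discrete set~$\Om$, Sauzin \cite{Sau13} proved that this property is
preserved if and only if $\Om$ is stable under addition (see also \cite{Ou} for
$\Om=\omega\Z$), and he later obtained the stability under substitution into
convergent series \cite{Sau15}. The positive results were extended to discrete
filtered sets by Delabaere and Ou \cite{DO} and by Kamimoto and Sauzin \cite{KS}.
Recently Nikolaev \cite{Nik} attached to any Riemann domain~$X$ a curve $X*X$ of
homology classes of contours. He proved that $\gO(X)$ is stable under convolution
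if and only if the distinguished component of $X*X$ projects isomorphically
onto~$X$. To apply this general criterion one has to determine that component.
For plane domains, \cite{Nik} does so in the case of discrete singularities and
in the star-shaped case.

These two cases are stable for different reasons. For an additive set, no sum of
two singular points lies on a path of continuation, so the integration contour
cannot be pinched. For a star-shaped domain, the sums of singular points may fill
the whole domain, but the collisions take place away from the contour. A general
closed set may contain Cantor sets, cuts and natural boundaries together, and both
mechanisms are then at work.

Our main result, Theorem~\ref{thmmain}, is \emph{an explicit necessary and
sufficient condition on an arbitrary closed set~$\Om$ for the $\Om$-continuable
germs to be stable under convolution}. It is completed by Theorem~\ref{thmNL}:
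\emph{on any Riemann domain, stability under convolution implies stability under
substitution into convergent series}. Neither statement requires the paths of
continuation to avoid the sums of singular points.

Sections~\ref{secgerms} and~\ref{secconv} contain the definitions.
Section~\ref{secmain} states the theorems and begins the proof, which is completed
in Sections \ref{secan}--\ref{secNL}. Section~\ref{secQ} shows that additivity is
no longer sufficient for non-closed sets if all continuous paths are admitted.

The deformation of contours goes back to \cite{Eca81} and \cite{CNP}, and we borrow
from \cite{Sau13} the use of a non-autonomous vector field. The new ingredients are
two surgeries. The first withdraws the contour from the places where singular
points collide. The second confines it to a given polygon without increasing its
distance from the origin.

\section{The $\Om$-continuable germs for a closed set}\label{secgerms}

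Paths are continuous maps defined on compact intervals. We write $D(\ze,R)$ for
the open disc of centre~$\ze$ and radius~$R$, $\D_R=D(0,R)$ and
$\D_R^*=\D_R\setminus\{0\}$.

\begin{Def}
Let $\Om$ be a non-empty closed subset of~$\C$ such that
$\D^*_\rho\cap\Om=\emptyset$ for some $\rho>0$. A germ $\hph\in\C\{\ze\}$ is
$\Om$-continuable if it is holomorphic in~$\D_\rho$ and can be continued
analytically along every path of $\C\setminus\Om$ starting in~$\D_\rho^*$. The
space of these germs is denoted by~$\gR_\Om$.
\end{Def}

This is the definition of \cite{Sau13} without discreteness; the condition at the
origin is already part of it there. The space does not depend on~$\rho$. Since
$\C\setminus\Om$ is open, piecewise $C^1$ paths would give the same space.

Clearly $\gR_\Om$ depends only on the component~$U$ of $\C\setminus\Om$ which
contains~$\D^*_\rho$. Replacing $\Om$ by $\C\setminus U$, \emph{we assume from now
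on, without loss of generality, that $U=\C\setminus\Om$ is connected.}

\begin{nota}
We denote by $\Ob$ the union of the bounded connected components of~$\Om$ and by
$\Oi$ the union of the unbounded ones. We set
\[
V=\C\setminus\Oi=U\cup\Ob,\qquad B=\Ob\cup\{0\}\subset V .
\]
\end{nota}

\begin{lemma}\label{lemtop}
Each point of~$\Ob$ is surrounded by a Jordan curve contained in~$U$. The set
$\Oi\cup\{\infty\}$ is compact and connected, and $V$ is a simply connected domain.
\end{lemma}

\begin{proof}
By the \v{S}ura-Bura theorem, a compact component of the locally compact
space~$\Om$ lies in a compact, relatively open subset~$Z$ of~$\Om$. Take a smoothly
bounded compact neighbourhood of~$Z$ disjoint from $\Om\setminus Z$. The outer
boundaries of its components provide the Jordan curves.

Since $Z\subset\Ob$, we also see that $\Oi$ is closed. The set $\Oi\cup\{\infty\}$
is a union of connected sets containing~$\infty$, so it is connected. Every
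component of~$\Om$ meets~$\overline U$, so $V$ is connected. It is simply connected
because its complement in the sphere is connected.
\end{proof}

\begin{nota}
A \emph{Riemann domain} is a connected Riemann surface~$X$ with a local
biholomorphism $\pi\colon X\to\C$ and a base point~$o$ such that $\pi(o)=0$. We
identify a function of $\gO(X)$ with its germ at~$o$, and a disc of~$X$ centred
at~$o$ with its projection. Lengths and straight segments in~$X$ are defined by
means of~$\pi$.

Let $d_X(x)$ be the infimum of the lengths of the paths from~$o$ to~$x$. Let
$r_X(x)$ be the largest $R\le1$ such that $\pi$ has a continuous section
through~$x$ over $D(\pi(x),R)$. For $|\sig|<r_X(x)$, the value of this section at
$\pi(x)+\sig$ is written $x+\sig$. Both $d_X$ and $r_X$ are $1$-Lipschitz for the
length metric. Finally, $\|\cdot\|_K$ is the supremum norm on~$K$.
\end{nota}

\begin{rem}\label{remXOm}
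One has $\gR_\Om=\gO(X_\Om)$ for a Riemann domain~$X_\Om$. If $0\notin\Om$, it is
the universal cover of~$U$. If $0\in\Om$, take the cover of~$U$ associated with the
cyclic group generated by a small loop around~$0$. It contains a distinguished copy
of~$\D_\rho^*$, to which we add the centre~$o$.
\end{rem}

\section{Convolution and substitution at the origin}\label{secconv}

For $\hph,\hps$ holomorphic in a disc centred at~$0$, the function
\[
\hph*\hps(\ze)=\int_0^\ze\hph(\xi)\hps(\ze-\xi)\,\dd\xi
\]
is holomorphic in the same disc. Moreover $(\hph*\hps)'=\hph*\hps'+\hps(0)\hph$ and
\begin{equation}\label{eqdisc}
\|\hph_1*\dots*\hph_n\|_{\overline\D_R}\le\frac{R^{n-1}}{(n-1)!}
\prod_{j=1}^n\|\hph_j\|_{\overline\D_R}.
\end{equation}
Hence, for every convergent power series $\sum c_kw_1^{k_1}\cdots w_p^{k_p}$ without
constant term, the series
\begin{equation}\label{eqsubst}
\sum_{k\ne0}c_k\,\hph_1^{*k_1}*\dots*\hph_p^{*k_p}
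\end{equation}
defines a germ. A space of germs is \emph{stable under substitution} if it contains
all the germs~\eqref{eqsubst} as soon as it contains $\hph_1,\dots,\hph_p$.

For $a\neq0$ we set $f_a(\ze)=1/(\ze-a)$ and $L_a=1*f_a=\log(1-\ze/a)$. Both belong
to~$\gR_\Om$ if $a\in\Om$. The identity
\begin{equation}\label{eqpf}
(\ze-a-b)f_a(\xi)f_b(\ze-\xi)=f_a(\xi)+f_b(\ze-\xi)
\end{equation}
gives the classical formula (\cite{CNP}, \cite{Sau13})
\begin{equation}\label{eqpoles}
(\ze-a-b)\,(f_a*f_b)=L_a+L_b .
\end{equation}

\section{Main result}\label{secmain}

\begin{thm}\label{thmmain}
Let $\Om$ be a closed set as in Section~\ref{secgerms}. The following properties
are equivalent.
\begin{enumerate}[(i)]
\item $\gR_\Om$ is stable under convolution.
\item $\gR_\Om$ is stable under substitution.
\item $\Ob+\Om\subset\Om$ and, for every $\ze\in\C\setminus\Om$, the set
$\{0,\ze\}\cup\Ob$ is contained in a single connected component of
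$\C\setminus\big(\Oi\cup(\ze-\Oi)\big)$.
\end{enumerate}
\end{thm}

If all the components of~$\Om$ are bounded, for instance if $\Om$ is totally
disconnected, then (iii) reduces to $\Om+\Om\subset\Om$. This contains the theorem
of~\cite{Sau13}. At the other extreme, the holomorphic functions on a simply
connected domain $V\ni0$ form a convolution algebra if and only if each $\ze\in V$
can be joined to~$0$ in $V\cap(\ze-V)$.

The implication (ii)$\Rightarrow$(i) is trivial. By Remark~\ref{remXOm}, its
converse is a special case of the following statement.

\begin{thm}\label{thmNL}
Let $X$ be any Riemann domain such that $\gO(X)$ is stable under convolution. Then
every compact subset of~$X$ is contained in a compact set~$K$ for which there is a
constant~$C$ with
\begin{equation}\label{eqsubm}
\|\hph*\hps\|_K\le C\,\|\hph\|_K\|\hps\|_K,\qquad \hph,\hps\in\gO(X).
\end{equation}
Moreover, $\gO(X)$ is stable under substitution.
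\end{thm}

We shall link (i) and (iii) through two intermediate conditions. The first is
\begin{equation}\label{condA}
B+\Om\subset\Om. \tag{A}
\end{equation}
A translate of an unbounded connected set is unbounded and connected, so
\eqref{condA} implies $B+\Oi\subset\Oi$, that is, $V-c\subset V$ for $c\in B$. For
$a,b\in\Oi$ and $c\in B$ we can then define a holomorphic function on the simply
connected domain~$V$ by
\[
E_{a,b,c}(\ze)=\int_c^\ze\Big(\frac1{\xi-a}+\frac1{\xi-b-c}\Big)\dd\xi ,
\]
the integral being taken in~$V$. The second condition is
\begin{equation}\label{condW}
E_{a,b,c}(a+b)=0\quad\text{whenever } a,b\in\Oi,\ c\in B,\ a+b\in U. \tag{W}
\end{equation}

\begin{lemma}\label{lemnec}
Each of the properties (i) and (iii) implies \eqref{condA} and~\eqref{condW}.
\end{lemma}

\begin{proof}
Assume (i). Let $a\in B$ and $b\in\Om$, and suppose that $a+b\in U$. Then
$a,b\ne0$. By~\eqref{eqpoles}, all the branches of $L_a+L_b$ obtained along paths
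of~$U$ vanish at $a+b$. But a positively oriented Jordan curve of~$U$
surrounding~$a$ adds $2\pi\I$ or $4\pi\I$ to $L_a+L_b$. This contradiction
proves~\eqref{condA}.

Let now $a,b,c$ be as in~\eqref{condW} and write $E=E_{a,b,c}$. If $c=0$, then
$E=L_a+L_b$, and \eqref{eqpoles} gives $E(a+b)=0$. If $c\neq0$, consider
\[
N=(\ze-a-b)\,\big((L_cf_a)*f_b\big)=1*(L_cf_a)+1*f_c*f_b ,
\]
where we used~\eqref{eqpf}. By~\eqref{eqpoles}, $N'=L_cE'+L_bf_{b+c}$, whence
\[
(N-L_cE)'=L_bf_{b+c}-f_cE .
\]
The right-hand side is holomorphic in~$V$ because $E(c)=0$, so $N-L_cE$ is
holomorphic in~$V$ too. A Jordan curve of~$U$ surrounding~$c$ therefore adds
$2\pi\I E$ to~$N$. Since $L_cf_a$ and~$f_b$ belong to~$\gR_\Om$, all the branches
of~$N$ over~$U$ vanish at $a+b$. Thus $E(a+b)=0$.

Assume (iii). Then \eqref{condA} holds. Let $a,b,c$ be as in~\eqref{condW}, put
$\ze=a+b$, and let $h$ be a path from~$c$ to~$\ze$ in $V\cap(\ze-V)$. The path
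$\ze-h$ goes from $\ze-c$ to~$0$ in~$V$. With the branch of~$L_b$ holomorphic
in~$V$, we get
\[
\int_h\frac{\dd\xi}{\xi-a}=\int_{\ze-h}\frac{\dd\xi}{\xi-b}=-L_b(\ze-c).
\]
The path $h-c$ goes from $0$ to $\ze-c$ in~$V$, so
$\int_h\frac{\dd\xi}{\xi-b-c}=L_b(\ze-c)$. Adding the two equalities
gives~\eqref{condW}.
\end{proof}

Sections \ref{secan} and~\ref{secgeo} will show that \eqref{condA}
and~\eqref{condW} together imply both (i) and~(iii). Both conditions obviously hold
when $\Om+\Om\subset\Om$. Here are examples of a different kind.

\begin{exa}
The sets
\[
\Z\cup\{|\IM\ze|\ge1\}\qquad\text{and}\qquad
\{\RE\ze\le-1\}\cup\{\RE\ze\ge2\}\cup[1+\I,2+\I]
\]
are not additive and their complements are not star-shaped, yet they satisfy~(iii).
For the first, $V\cap(\ze-V)$ is a strip containing~$\R$ and~$\ze$. For the second,
each point of $V\cap(\ze-V)$ can be joined horizontally to the vertical line
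through~$\ze/2$, which lies in $V\cap(\ze-V)$.
\end{exa}

\begin{exa}
One cannot replace $\{0,\ze\}\cup\Ob$ by $\{0,\ze\}$ in~(iii). Take $\Ob=\N^*$ and
\[
\Oi=\{\IM\ze\ge2\}\cup\big[-\tfrac12+\I,-\tfrac12+2\I\big]
\cup\{\RE\ze\ge\tfrac12,\ \IM\ze\ge\tfrac14\}.
\]
Condition~\eqref{condA} holds. A point $\ze\in V\cap(\Oi+\Oi)$ satisfies
$0\le\RE\ze<\frac12$, so $[0,\ze]\subset V$. The last computation in the proof of
Lemma~\ref{lemnec} then gives \eqref{condW} for $c=0$. Hence $\gR_{\Oi}$ is stable,
and $\Oi\cup(\ze-\Oi)$ never separates $0$ from $\ze\in V$. However, for
$\ze=3\I/2$ this set contains the line $\RE\xi=\frac12$, which separates $0$
from~$1$. So $\gR_\Om$ is not stable, although it contains $f_a*f_b$ for all
$a,b\in\Om$.
\end{exa}

\section{Proof of the main result: Analytic part}\label{secan}

For a Riemann domain~$X$ and $\ze\in\C$, let
\[
\Sigma_\ze(X)=\{\,(x,y)\in X\times X\mid\pi(x)+\pi(y)=\ze\,\}.
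\]
This is a smooth complex curve, possibly disconnected, on which $\xi=\pi(x)$ is a
local coordinate. The form $\hph(x)\hps(y)\,\dd\xi$ is closed on it, so it can be
integrated along continuous paths. The next lemma is \cite[Lemma~5.3]{Sau13},
written on a Riemann domain and without the symmetry requirement.

\begin{lemma}\label{leman}
Let $z\colon[t_0,t_1]\to X$ be a path and $\ga=\pi\circ z$. Let
$(C_t)_{t\in[t_0,t_1]}$ be a continuous family of paths, $C_t$ going from
$(o,z(t))$ to $(z(t),o)$ in $\Sigma_{\ga(t)}(X)$. Suppose that both coordinates
of~$C_{t_0}$ stay in a disc centred at~$o$. Then, for $\hph,\hps\in\gO(X)$, the
function $\hph*\hps$ can be continued along~$\ga$, and its value at time~$t$ is
$\int_{C_t}\hph(x)\hps(y)\,\dd\xi$.
\end{lemma}

\begin{proof}
By compactness, $r_X$ has a positive lower bound on the coordinates of all
the~$C_t$. For $\sig$ small, uniformly in~$t$, we can thus put
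\[
\hch_t(\ga(t)+\sig)=\int_{C_t}\hph(x)\hps(y+\sig)\,\dd\xi
+\int_0^\sig\hph(z(t)+u)\hps(\sig-u)\,\dd u .
\]
Replacing $C_t$ by a nearby polygonal path shows that $\hch_t$ is holomorphic. Its
value at $\ze=\ga(t)+\sig$ is the integral of $\hph(x)\hps(y)\,\dd\xi$ along a path
of $\Sigma_\ze(X)$ from $(o,z(t)+\sig)$ to $(z(t)+\sig,o)$.

For $t'$ close to~$t$ and $\ze$ close to~$\ga(t)$, the paths which define
$\hch_t(\ze)$ and $\hch_{t'}(\ze)$ have the same ends and are uniformly close. They
are homotopic in $\Sigma_\ze(X)$ by linear interpolation, so $\hch_t=\hch_{t'}$
near~$\ga(t)$. Finally $\hch_{t_0}=\hph*\hps$ by Cauchy's theorem in the
intersection of two discs.
\end{proof}

\section{Proof of the main result: Geometric part}\label{secgeo}

Throughout this section we assume \eqref{condA} and~\eqref{condW}.

\subsection{The key lemma}

For $\ze\in U$, a \emph{$\ze$-contour} is a path $h\colon[0,1]\to\C$ such that
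\[
h(0)=0,\qquad h(1)=\ze,\qquad h\big((0,1)\big)\subset U\cap(\ze-U).
\]

\begin{lemma}\label{lemkey}
Let $\eps>0$ and $\dist(\ze,\Om)\ge100\,\eps$. Every $\ze$-contour can be deformed,
through $\ze$-contours, into one which avoids the set
\[
P=\{\,\xi\in\C\mid\dist(\xi,\Om)\le\eps\ \text{and}\ \dist(\xi,\ze-\Om)\le\eps\,\}.
\]
\end{lemma}

Let us first deduce property~(i). If a $\ze$-contour~$h$ avoids~$P$, the closed sets
\[
\{0\}\cup\{\,s\mid\dist(h(s),\Om)\le\eps\,\},\qquad
\{1\}\cup\{\,s\mid\dist(h(s),\ze-\Om)\le\eps\,\}
\]
are disjoint. Choose a continuous $\lambda\colon[0,1]\to[0,1]$ equal to~$0$ on the
first and to~$1$ on the second. Then $h+\lambda\sig$ is a $(\ze+\sig)$-contour for
every $|\sig|\le\eps$. Indeed, $h(s)$ moves only if it is at distance $>\eps$
from~$\Om$. The same holds for $\ze-h(s)$, which moves by $(1-\lambda(s))\sig$. The
essential point is that the step~$\eps$ does not depend on the contour.

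Let $\ga\colon[0,1]\to U$ start in~$\D^*_\rho$, and let
$\eps=\dist(\ga([0,1]),\Om)/100$. Cut $\ga$ into finitely many arcs of diameter
$\le\eps$. Starting from the segment $[0,\ga(0)]$, apply alternately
Lemma~\ref{lemkey} and the above displacement. We obtain a continuous family of
contours whose endpoint runs along~$\ga$, with pauses. For each contour~$h$, lift
$h$ to~$X_\Om$ starting from~$o$ at $s=0$, and lift $h(1)-h$ starting from~$o$ at
$s=1$. This gives a family as in Lemma~\ref{leman}. Hence $\hph*\hps$ can be
continued along~$\ga$ for all $\hph,\hps\in\gR_\Om$, which is~(i).

\subsection{The collisions do not separate}

Fix $\ze$ and~$\eps$ as in Lemma~\ref{lemkey}, and set
\[
F=\Oi\cup(\ze-\Oi),\qquad M=B\cup(\ze-B),\qquad
G=\{\,\xi\mid\dist(\xi,P)\le\eps\,\},
\]
with $G=\emptyset$ if $P=\emptyset$. The three sets are invariant under
$\xi\mapsto\ze-\xi$, and $F$ and~$G$ are closed. For $c\in B$,
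condition~\eqref{condA} gives
\[
\dist(c,\ze-\Om)=\dist(\ze-c,\Om)\ge100\,\eps .
\]
Therefore $\dist(P,M)\ge99\,\eps$, and $M$ is disjoint from $F\cup G$. It also
follows that each $\xi\in P$ is within~$\eps$ of a point $a(\xi)\in\Oi$ and of a
point $w(\xi)\in\ze-\Oi$.

\begin{lemma}\label{lemsep}
The set $M$ lies in a single component of $\C\setminus(F\cup G)$. In particular,
property~(iii) holds.
\end{lemma}

\begin{proof}
We use Eilenberg's criterion \cite{Eil}, \cite[Appendix to Ch.~IX]{Die}: two points
$p,q\in\C$ outside a compact subset of the Riemann sphere lie in the same component
of its complement if and only if $w\mapsto(p-w)/(q-w)$ has a continuous logarithm on
that compact set.

By symmetry, and since $0\in B$, it suffices to connect each $c\in B$ to~$\ze$. We
thus look for a continuous logarithm of $Q(w)=(\ze-w)/(c-w)$ on
$F\cup G\cup\{\infty\}$. Integrating along a fixed path from~$c$ to~$\ze$ in~$V$, put
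\[
\alpha(a)=\int_c^\ze\frac{\dd\xi}{\xi-a},\qquad
\beta(\ze-b)=-\int_c^\ze\frac{\dd\xi}{\xi-b-c},\qquad a,b\in\Oi .
\]
These are continuous logarithms of~$Q$ on $\Oi$ and on $\ze-\Oi$ respectively, and
they tend to~$0$ at infinity. We claim that
\begin{equation}\label{eqclose}
a\in\Oi,\quad w\in\ze-\Oi,\quad|a-w|\le6\eps
\quad\Longrightarrow\quad|\alpha(a)-\beta(w)|<1 .
\end{equation}
Write $w=\ze-b$, so that $\alpha(a)-\beta(w)=E_{a,b,c}(\ze)$. The segment
$[\ze,a+b]$ has length $\le6\eps$ and lies at distance $\ge94\,\eps$ from~$\Om$.
Since $a$ and $b+c$ are in~$\Om$, we have $|E_{a,b,c}'|\le2/(94\,\eps)$ on it. As
$E_{a,b,c}(a+b)=0$ by~\eqref{condW}, the claim follows.

Two logarithms of the same number which differ by less than~$2\pi$ are equal. Hence
$\alpha=\beta$ wherever both are defined. For $\xi\in P$, let $\theta_\xi$ be the
holomorphic logarithm of~$Q$ on $D_\xi=D(\xi,2\eps)$ which agrees with~$\alpha$
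at~$a(\xi)$. We have $|Q'/Q|\le2/(97\,\eps)$ on~$D_\xi$, so the oscillation
of~$\theta_\xi$ is less than~$1$. Now apply~\eqref{eqclose} three times.
\begin{enumerate}[--]
\item If $w\in D_\xi\cap(\ze-\Oi)$, the pair $(a(\xi),w)$ gives
$|\theta_\xi(w)-\beta(w)|<2$, so $\theta_\xi(w)=\beta(w)$.
\item If $a\in D_\xi\cap\Oi$, the pair $(a,w(\xi))$ then gives
$\theta_\xi(a)=\alpha(a)$ in the same way.
\item If $D_\xi$ meets $D_{\xi'}$, the pair $(a(\xi),w(\xi'))$ gives
$|\theta_\xi-\theta_{\xi'}|<3$ on the intersection, so $\theta_\xi=\theta_{\xi'}$
there.
\end{enumerate}
The discs $D_\xi$ cover~$G$. So $\alpha$, $\beta$ and the~$\theta_\xi$ define a
single logarithm of~$Q$ on $F\cup G$. It is continuous on each of the closed sets
$\Oi$, $\ze-\Oi$ and~$G$, hence on their union. Near infinity its modulus is less
than~$2$, so it is the principal logarithm of~$Q$ and extends continuously by~$0$.
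\end{proof}

\subsection{Proof of the key lemma}

Let $W$ be the component of $\C\setminus F$ containing~$M$. Since $F\cup\{\infty\}$
is connected, $W$ is homeomorphic to a plane. Every $\ze$-contour lies in~$W$, and
$W\setminus M\subset U\cap(\ze-U)$.

Choose a smooth function $g\colon\C\to[0,1]$ equal to~$1$ on~$P$ and to~$0$
outside~$G$, and a regular value $\kappa\in(0,1)$ of~$g$. Then
$\Gamma=W\cap g^{-1}(\kappa)$ is a one-dimensional submanifold, closed in~$W$ and
contained in~$G$. By Lemma~\ref{lemsep}, $M$ lies in one component~$W'$ of
$W\setminus\Gamma$. We have $g<\kappa$ on~$W'$, so $W'\cup\Gamma$ is disjoint
from~$P$.

Let $h$ be a $\ze$-contour. After a small deformation away from its ends, it meets
$\Gamma$ finitely many times, transversally. Suppose it leaves~$W'$ through a
component~$\Gamma_0$ of~$\Gamma$. This component is a circle or a properly embedded
line in~$W$. By the Jordan--Schoenflies theorem it has two sides, and the closed
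side~$T$ which does not contain~$W'$ is homeomorphic to a closed half-plane, a
closed disc or the complement of an open disc.

Since $h$ ends in~$W'$, it returns to~$\Gamma_0$. In each of the three cases, the arc
of~$h$ up to its first return can be deformed within~$T$, with fixed ends, into a
path of~$\Gamma_0$. This is a deformation through $\ze$-contours because
$T\subset W\setminus M$. Just after the return, $h$ is in~$W'$ again, since a thin
collar of~$\Gamma_0$ on that side is connected and misses~$\Gamma$.

After finitely many such operations the contour lies in $W'\cup\Gamma$. This proves
Lemma~\ref{lemkey}, and with it the equivalence of (i) and~(iii). \qed

\section{Proof of the main result: Nonlinear part}\label{secNL}

It remains to prove Theorem~\ref{thmNL}. We shall represent $\hph*\hps$ at the end
of a path by an integral whose two extremities retrace that path, and whose middle
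part is closer to the origin by a fixed amount. An induction on the length of the
path will then give~\eqref{eqsubm}.

Chains are finite and have complex coefficients. We use the Behnke--Stein theorem
in the following form \cite[\S28]{For}: on a non-compact Riemann surface, the periods
of a holomorphic $1$-form on a basis of the first homology group can be prescribed
arbitrarily.

\subsection{Two preliminary lemmas}

The passage from analytic continuation to homology classes by Stein theory is an
idea of \cite[\S3.3]{Nik}. We need only the following pointwise version.

\begin{lemma}\label{lemchain}
Let $Z$ be a simply connected Riemann domain, $z\in Z$, $\ze=\pi(z)$ and
$\Sigma=\Sigma_\ze(Z)$.
\begin{enumerate}[(a)]
\item A cycle of~$\Sigma$ on which all the forms $\hph(x)\hps(y)\,\dd\xi$ with
$\hph,\hps\in\gO(Z)$ have zero integral is a boundary.
\item Suppose that all the products $\hph*\hps$ with $\hph,\hps\in\gO(Z)$ extend
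holomorphically to a connected open set $N\subset Z$ containing $o$ and~$z$. Then
there is a chain~$C$ in~$\Sigma$, with boundary $(z,o)-(o,z)$, such that
$\hph*\hps(z)=\int_C\hph(x)\hps(y)\,\dd\xi$ for all $\hph,\hps\in\gO(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $Z$ is biholomorphic to a disc or to~$\C$. Hence $Z\times Z$ is Stein,
and $\gO(Z\times Z)$ is the completed projective tensor product of $\gO(Z)$ with
itself. By Cartan's Theorem~B, the restriction $\gO(Z\times Z)\to\gO(\Sigma)$ is
onto. Its kernel consists of the multiples of $\pi(x)+\pi(y)-\ze$.

The components of~$\Sigma$ are non-compact. Choose a basis $(c_i)_{i\in I}$ of
$H_1(\Sigma,\Z)$; it is at most countable. The period map
$\gO(\Sigma)\,\dd\xi\to\C^I$ is onto by the Behnke--Stein theorem. Since the products
$\hph(x)\hps(y)$ span a dense subspace of $\gO(\Sigma)$, (a) follows.

In case (b), the map $*\colon\gO(Z)\times\gO(Z)\to\gO(N)$ is separately continuous by
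the closed graph theorem, hence continuous. It extends to a continuous linear map
$T\colon\gO(Z\times Z)\to\gO(N)$, and $Tg(u)=\int_0^ug(\xi,u-\xi)\,\dd\xi$ for small~$u$.
The identity theorem yields
\[
T\big((\pi(x)+\pi(y)-\ze)g\big)(z)=0,\qquad
T(\partial_xg-\partial_yg)(z)=g(z,o)-g(o,z).
\]
By the first equality and the open mapping theorem, $\mu(g\,\dd\xi)=Tg(z)$ defines a
continuous linear form on $\gO(\Sigma)\,\dd\xi$. By the second,
$\mu(\dd g)=g(z,o)-g(o,z)$ for every $g\in\gO(\Sigma)$.

Taking $g$ locally constant, we see that some path~$C_0$ joins $(o,z)$ to $(z,o)$
in~$\Sigma$. Then $\mu-\int_{C_0}$ vanishes on the exact forms, which make up the
kernel of the period map. By the open mapping theorem it comes from a continuous
linear form on the product space~$\C^I$. Such a form involves only finitely many
coordinates, so it is the integral over a cycle.
\end{proof}

\begin{lemma}\label{lemconvex}
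Let $Y$ be a simply connected Riemann domain. If $d_Y<R$ at both ends of a straight
segment of~$Y$, then $d_Y<R$ on the whole segment.
\end{lemma}

\begin{proof}
Let $x_0,x_1$ be the ends and $x$ an interior point. Take the line of~$\C$
perpendicular to the segment at~$\pi(x)$, and let $\Lambda$ be the component
through~$x$ of its preimage. It is a closed submanifold of~$Y$, which the segment
crosses once. Since $Y$ is simply connected, $\Lambda$ separates $x_0$ from~$x_1$.

Take paths of length $<R$ from~$o$ to~$x_0$ and to~$x_1$. One of them, ending
at~$x_i$ say, meets~$\Lambda$ at a point~$p$. Follow it up to~$p$, then follow
$\Lambda$ up to~$x$. The new path is not longer, because
$|\pi(p)-\pi(x)|\le|\pi(p)-\pi(x_i)|$.
\end{proof}

\subsection{Lowering the middle of the contour}

From now on $\gO(X)$ is stable under convolution. Every holomorphic form
$\hph\,\dd\pi$ on~$X$ has the primitive $1*\hph$. By the Behnke--Stein theorem the
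free group $\pi_1(X)$ is trivial, so $X$ is biholomorphic to a disc or to~$\C$. We set
$\eta=r_X(o)/3$.

Let $L\ge2\eta$, and let $\ga\colon[0,L]\to\C$ be a $1$-Lipschitz path which has a
lift $z\colon[0,L]\to X$ starting at~$o$. For $t\in[2\eta,L]$, consider the path
\[
e_{\ga,t}\colon\ u\in[t-\eta,t]\longmapsto\big(z(u),\ \ga(t)-\ga(u)\big)
\in\Sigma_{\ga(t)}(X),
\]
whose second coordinate is taken in the disc centred at~$o$. It goes from a
point~$p(t)$ to $(z(t),o)$. Exchanging the coordinates and reversing the orientation
gives a path $e^*_{\ga,t}$ from $(o,z(t))$ to a point~$p^*(t)$.

\begin{lemma}\label{lemlow}
There is a polygonal chain~$m$ in $\Sigma_{\ga(L)}(X)$, with boundary $p(L)-p^*(L)$,
on which $d_X(x)$ and $d_X(y)$ are less than $L-\eta/2$, and such that
\[
\hph*\hps\,(z(L))=\int_{e^*_{\ga,L}+m+e_{\ga,L}}\hph(x)\hps(y)\,\dd\xi,
\qquad\hph,\hps\in\gO(X).
\]
\end{lemma}

\begin{proof}
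a) \emph{A chain inside a polygon.} Let $N$ be a relatively compact connected open
subset of~$X$ containing $\overline\D_{2\eta}$ and the path~$z$. Convolution is
continuous on $\gO(X)$ by the closed graph theorem, so
\begin{equation}\label{eqcont}
\|\hph*\hps\|_N\le C\|\hph\|_{K_0}\|\hps\|_{K_0}
\end{equation}
for some constant~$C$ and some compact set $K_0\supset N$. Choose a closed topological
disc $A\subset X$ with polygonal boundary whose interior~$\Ao$ contains~$K_0$. Let
$\Theta\subset\C$ be the finite set of the projections of its vertices. The image
of~$\ga$ has zero area, so after moving the vertices slightly we may assume that
$\ga$ avoids $\Theta+\Theta$.

By Runge's theorem $\gO(X)$ is dense in $\gO(\Ao)$. Hence, by~\eqref{eqcont}, the
convolution of any two functions of $\gO(\Ao)$ extends to~$N$.
Lemma~\ref{lemchain}(b) provides a polygonal chain~$m_0$ in $\Sigma_{\ga(L)}(\Ao)$,
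with boundary $p(L)-p^*(L)$, such that
\begin{equation}\label{eqmzero}
\hph*\hps\,(z(L))=\int_{e^*_{\ga,L}+m_0+e_{\ga,L}}\hph(x)\hps(y)\,\dd\xi,
\qquad\hph,\hps\in\gO(\Ao).
\end{equation}

\medskip\noindent
b) \emph{An auxiliary surface.} Let $J$ be an open side of~$A$. A lift of~$\pi(J)$
cuts in two the universal cover of the plane punctured at the two ends of~$\pi(J)$.
Remove the vertices of~$A$ and glue along each side~$J$ the half which extends~$A$
outwards. We get a simply connected Riemann domain $Y\supset\Ao$, in which each~$J$
is a closed subset.

A straight segment which avoids~$\Theta$ can be lifted to~$Y$ from any starting point,
because the lift passes from one piece to another only finitely many times. Therefore
\begin{equation}\label{eqrY}
r_Y(x)\ge\min\{1,\dist(\pi(x),\Theta)\}.
\end{equation}
Moreover $d_X\le d_Y$ on $A\cap Y$, since an excursion into a glued piece can be
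replaced by a segment of the corresponding side.

\medskip\noindent
c) \emph{A low contour on the auxiliary surface.} Following \cite{Sau13}, with weights
similar to those of \cite[Lemma~5.2]{Nik}, consider on $Y\times Y$ the system
\[
\frac{\dd x}{\dd t}=\frac{r_Y(x)}{r_Y(x)+r_Y(y)}\,\ga'(t),\qquad
\frac{\dd y}{\dd t}=\frac{r_Y(y)}{r_Y(x)+r_Y(y)}\,\ga'(t).
\]
It is locally Lipschitz in $(x,y)$, and bounded and measurable in~$t$. A solution which
starts in $\Sigma_{\ga(u)}(Y)$ at time~$u$ lies in $\Sigma_{\ga(t)}(Y)$ at time~$t$.
There the denominator has a positive lower bound, by~\eqref{eqrY} and because $\ga$
avoids $\Theta+\Theta$. Hence $r_Y(x)$ and $r_Y(y)$ decay at most exponentially, and
the solution exists up to time~$L$. We obtain a continuous flow
$\Psi^{u,t}\colon\Sigma_{\ga(u)}(Y)\to\Sigma_{\ga(t)}(Y)$, $u\le t$, which moves each
coordinate by a length at most $t-u$.

For $t\in[2\eta,L]$, let $\mu_t$ be the path from $p^*(t)$ to $p(t)$ made of
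\begin{enumerate}[--]
\item the path $u\mapsto\Psi^{u,t}(p^*(u))$, with $u$ decreasing from~$t$ to~$2\eta$;
\item the image under $\Psi^{2\eta,t}$ of the segment
$[p^*(2\eta),p(2\eta)]\subset\overline\D_\eta\times\overline\D_\eta$;
\item the path $u\mapsto\Psi^{u,t}(p(u))$, with $u$ increasing from~$2\eta$ to~$t$.
\end{enumerate}
Each point to which we apply $\Psi^{u,t}$ here has both coordinates in
$\{d_Y\le u-\eta\}$. So both coordinates of~$\mu_L$ stay in $\{d_Y\le L-\eta\}$. Thus
$\mu_L$ is homotopic, with fixed ends, to a polygonal path~$m_1$ contained in
\[
\mathcal L=\{\,(x,y)\in\Sigma_{\ga(L)}(Y)\mid d_Y(x)<L-\eta/2,\ d_Y(y)<L-\eta/2\,\}.
\]
Apply Lemma~\ref{leman} on~$Y$ to the concatenations of $e^*_{\ga,t}$, $\mu_t$
and~$e_{\ga,t}$. It shows that, for $\hph,\hps\in\gO(Y)$, formula~\eqref{eqmzero} also
holds with $m_1$ in place of~$m_0$. By Lemma~\ref{lemchain}(a),
\[
m_1-m_0=\partial S
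\]
for a polygonal $2$-chain~$S$ of $\Sigma_{\ga(L)}(Y)$.

\medskip\noindent
d) \emph{Cutting along the sides.} Call \emph{wall} a connected component of a set
$\{(x,y)\in\Sigma_{\ga(L)}(Y)\mid x\in J\}$, where $J$ is a side of~$A$. A wall is an
open straight segment which is closed in $\Sigma_{\ga(L)}(Y)$, and it does not
meet~$m_0$. After subdivision, we regard all our chains as simplicial for a
triangulation compatible with the walls.

Let $S'$ be the part of~$S$ lying in $\{x\in A\}$, and put $m_2=m_0+\partial S'$. This
chain coincides with~$m_1$ in $\{x\in\Ao\}$ and vanishes outside $\{x\in A\}$. The
remaining points of its support belong to a wall and to $\supp S$.

The intersection of a wall with $\supp S$ is compact. If it is not empty, its two
extreme points along the wall lie on the frontier of $\supp S$, hence in
$\supp\partial S$, hence in $\supp m_1\subset\mathcal L$. Along the wall, both $x$
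and~$y$ describe straight segments of~$Y$. By Lemma~\ref{lemconvex}, the whole
intersection lies in~$\mathcal L$. Thus $\supp m_2\subset\mathcal L$.

Repeat the argument with the coordinate~$y$, starting from $m_2-m_0=\partial S'$. If
$S''$ is the part of~$S'$ lying in $\{y\in A\}$, then $m=m_0+\partial S''$ is
supported in~$\mathcal L$. Both $m$ and~$S''$ lie in $A\times A$, so they can be
viewed as chains of $\Sigma_{\ga(L)}(X)$. For $\hph,\hps\in\gO(X)$, Stokes' theorem
allows us to replace $m_0$ by~$m$ in~\eqref{eqmzero}. Since $d_X\le d_Y$, the lemma
is proved.
\end{proof}

\subsection{Proof of Theorem~\ref{thmNL}}

For $L>0$ and $0<\delta\le\eta$, let $\mathcal P(L,\delta)$ be the set of
$1$-Lipschitz paths $\ga\colon[0,L]\to\C$ having a lift~$z$ which starts at~$o$ and
along which $r_X\ge\delta$. Any path~$\ga_1$ starting at~$0$ with
$\sup|\ga_1-\ga|<\delta$ lifts to $z+(\ga_1-\ga)$. By this remark and Ascoli's theorem,
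$\mathcal P(L,\delta)$ is compact for the uniform topology, and so is the set
$K(L,\delta)$ of the endpoints~$z(L)$.

Since a path may stop, $K(L,\delta)$ contains all the points~$z(t)$. It contains
$\overline\D_\eta$ if $L\ge\eta$. Every compact subset of $\{d_X<L\}$ lies in
$K(L,\delta)$ for $\delta$ small enough.

We claim that, for $L\ge2\eta$, there exist $\delta'$ and~$C$ such that
\begin{equation}\label{eqstep}
\|\hph*\hps\|_{K(L,\delta)}\le C\|\hph\|_{K'}\|\hps\|_{K'},\qquad
K'=K(L,\delta)\cup K(L-\eta/2,\delta').
\end{equation}
Fix $\ga\in\mathcal P(L,\delta)$ and take $m$ from Lemma~\ref{lemlow}. For $\sig$ in a
small disc independent of $\hph$ and~$\hps$, we have
\begin{multline}\label{eqgerm}
\hph*\hps\,(z(L)+\sig)=\int_{e^*_{\ga,L}+m+e_{\ga,L}}\hph(x)\hps(y+\sig)\,\dd\xi\\
+\int_0^\sig\hph(z(L)+u)\hps(\sig-u)\,\dd u .
\end{multline}
Indeed, the difference $\Delta_{\hps}(\sig)$ of the two sides satisfies
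$\Delta_{\hps}(0)=0$ and $\Delta_{\hps}'=\Delta_{\hps'}$ for every~$\hps$, so all its
Taylor coefficients vanish.

Let $\ga_1\in\mathcal P(L,\delta)$ be close to~$\ga$, and let $\sig=\ga_1(L)-\ga(L)$. The
right-hand side of~\eqref{eqgerm} is the integral of $\hph(x)\hps(y)\,\dd\xi$ over a
chain of $\Sigma_{\ga_1(L)}(X)$. By linear interpolation, this chain is homologous to
the sum of $e^*_{\ga_1,L}$, of $e_{\ga_1,L}$, of the translate of~$m$ by $(0,\sig)$, and
of two short segments near $p^*(L)$ and~$p(L)$. The first two paths have length
$\le\eta$ and their coordinates lie in $K(L,\delta)$. The other pieces have bounded mass
and their coordinates lie in a fixed compact subset of $\{d_X<L-\eta/2\}$. This gives
the required bound at the endpoints of all the paths near~$\ga$. The compactness of
$\mathcal P(L,\delta)$ yields~\eqref{eqstep}.

A given compact set lies in some $K(L,\delta)$. Apply~\eqref{eqstep} with $L$, then
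with $L-\eta/2$, and so on until the length is less than~$2\eta$. The last set obtained
lies in~$\overline\D_{2\eta}$, where \eqref{eqdisc} applies. The union~$K$ of
$\overline\D_{2\eta}$ and of these finitely many sets satisfies~\eqref{eqsubm}.

Finally, let $K_1\subset X$ be compact. Choose $K$ satisfying~\eqref{eqsubm} and
containing a connected open neighbourhood of $K_1\cup\overline\D_\eta$. The
two-constants theorem gives $\theta\in(0,1)$ such that
$\|f\|_{K_1}\le\|f\|_{\overline\D_\eta}^\theta\|f\|_K^{1-\theta}$ for all
$f\in\gO(X)$. With \eqref{eqdisc} and~\eqref{eqsubm}, we obtain
\[
\|\hph_1*\dots*\hph_n\|_{K_1}\le
\frac{(\eta^\theta C^{1-\theta})^{n-1}}{\big((n-1)!\big)^{\theta}}
\prod_{j=1}^n\|\hph_j\|_K .
\]
For a convergent series, $\sum_{|k|=n}|c_k|$ grows at most geometrically with~$n$. So
\eqref{eqsubst} converges uniformly on~$K_1$, and its sum belongs to $\gO(X)$. This
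completes the proofs of Theorems \ref{thmNL} and~\ref{thmmain}. \qed

\section{An example with a non-closed set}\label{secQ}

When $\Om$ is not closed, the class of admissible paths matters. We do not determine
which non-closed sets give an algebra when only paths of finite length are used. With
continuous paths, additivity is not sufficient, even for $\Om=\Q$.

We use the following special case of the convolution theorem of \cite{DO},
\cite{KS}. If $\Om_1,\Om_2\subset\C^*$ are closed discrete subsets of~$\C$,
$\hph\in\gR_{\Om_1}$ and $\hps\in\gR_{\Om_2}$, then $\hph*\hps$ can be continued along
every Lipschitz path which starts at~$0$ and afterwards avoids
$\Om_1\cup\Om_2\cup(\Om_1+\Om_2)$.

\begin{prop}
Let $h_k=1+\frac12+\dots+\frac1k$ and $H=\{h_k\mid k\ge1\}$. There exist
$\hph\in\gR_H$ and $\hps\in\gR_{-H}$ with the following property. Every
$\omega\in\R\setminus\Q$ is the endpoint of a path of $\C\setminus\Q$, starting
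near~$0$, along which $\hph*\hps$ can be continued except at the final instant.
\end{prop}

\begin{proof}
Put $h_0=0$ and, for $j\ge0$,
\[
g_j=\sum_{n\ge j}\ \prod_{k=j+1}^nL_{h_k},\qquad
u_j(\xi)=g_j(h_j+\xi),\qquad v_j(\xi)=u_j(-\xi).
\]
Since $L_{h_k}\to0$ uniformly on bounded sets, $g_j$ belongs to~$\gR_H$ and its
principal branch is holomorphic outside $[h_{j+1},+\infty)$. Moreover $g_j(0)=1$ and
$g_j=1+L_{h_{j+1}}g_{j+1}$. We take $\hph=u_0$ and $\hps=v_0$.

Let $q_{j,l}=h_j-h_l$ and $\hch_{j,l}(\ze)=(u_j*v_l)(\ze-q_{j,l})$. This function is
holomorphic outside $(-\infty,q_{j,l+1}]\cup[q_{j+1,l},+\infty)$. It is not zero,
because convolution has no zero divisors. Just to the right of $\frac1{j+1}$, the jump
of~$u_j(\xi)$ across its cut is $\pm2\pi\I\,u_{j+1}(\xi-\frac1{j+1})$. Inserting this
in the convolution integral, we see that a small turn around~$q_{j+1,l}$ adds
$\pm2\pi\I\,\hch_{j+1,l}$ to~$\hch_{j,l}$. Symmetrically, a small turn
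around~$q_{j,l+1}$ adds $\pm2\pi\I\,\hch_{j,l+1}$.

Start from $(j_0,l_0)=(0,0)$. At each step, increase $j$ by~$1$ if $q_{j,l}<\omega$, and
increase $l$ by~$1$ otherwise. Then $q_{j_n,l_n}\to\omega$. For $n\ge1$, let $c_n$ be a
circle centred at~$q_{j_n,l_n}$ and based at its top point. We take the radii
irrational, sufficiently small and tending to~$0$.

Let $\mathcal E$ be the space of holomorphic functions on the upper half-plane which can
be continued along all the Lipschitz paths of $\C\setminus\Q$ starting there. It
contains $\hch_{0,0}=\hph*\hps$ by the theorem just quoted. Continuation along~$c_n$
defines a linear operator~$T_n$ of~$\mathcal E$, and
\[
(T_n-1)\cdots(T_1-1)\hch_{0,0}=\pm(2\pi\I)^n\hch_{j_n,l_n}\ne0 .
\]
Set $G_0=\hch_{0,0}$. We can choose inductively $\nu_k\in\{0,1\}$ so that
$G_k=T_k^{\nu_k}G_{k-1}$ satisfies
\begin{equation}\label{eqwild}
(T_n-1)\cdots(T_{k+1}-1)G_k\neq0\qquad\text{for all }n>k .
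\end{equation}
Indeed, if both choices failed, their difference $(T_k-1)G_{k-1}$ would be annihilated
for large~$n$, contradicting~\eqref{eqwild} at rank $k-1$.

Consider the path which goes $\nu_k$ times around~$c_k$ and then straight to the base
point of~$c_{k+1}$, for $k=1,2,\dots$, preceded by a segment in the upper half-plane
starting near~$0$. It avoids~$\Q$ and extends continuously with endpoint~$\omega$. If
the continuation were possible at the final instant, then for large~$k$ the
function~$G_k$ would extend holomorphically to a disc centred at~$\omega$ and
containing~$c_{k+1}$. This would give $(T_{k+1}-1)G_k=0$, contrary to~\eqref{eqwild}.
\end{proof}

In particular, Khovanskii's class of multivalued functions with at most countably many
singular points \cite{Kho}, these points being defined by means of continuous paths, is
not stable under convolution.

\end{document}
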